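# Exact Deconstruction as a Convergent Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact deconstruction turns squashed-$S^3$ partition functions into four-dimensional indices through formal replacement rules for their integrands. We prove a limit theorem for the integrals themselves. For every anomaly-free 4D $\mathcal N=1$ gauge theory with semisimple gauge group, we give a sequence of 3D $\mathcal N=2$ theories whose normalised partition functions form a quasi-polynomial in the cutoff, up to exponentially small terms. Its leading coefficient is the 4D index. For $SU(k)$, these partition functions are Higgsing residues of finite circular quivers. The theorem extends to vortex loops and to Wilson loops labelled by arbitrary integrable affine weights. For non-conformal $\mathcal N=2$ SQCD and for codimension-one defects, we show how the formal rules must be corrected.

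## 1 Introduction and Summary

Localisation expresses the partition function of a 3D $\mathcal N=2$ gauge theory on the squashed sphere $S^3_b$ as an integral of hyperbolic Gamma functions [2]. The index of a 4D $\mathcal N=1$ theory is an integral of elliptic Gamma functions [3]. Shrinking the circle turns the second kind of integral into the first [4], and this limit has been analysed in detail [5].

Hayling, Niarchos and Papageorgakis [1] proposed to go in the opposite direction, building on dimensional deconstruction [6] and its application to partition functions [7]. Their "exact deconstruction" starts from a circular quiver, identifies the Coulomb-branch parameters of all nodes, assigns a real mass $n/R$ to the $n$-th node and takes an infinite product. This yields the integrands of 4D $\mathcal N=2$ indices, with and without defects. They present the procedure as a set of formal rules, and argue that it is not a limit of theories on the sphere.

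For a single multiplet, the regularised product over Kaluza–Klein (KK) modes is known to give an elliptic Gamma function [8, 9]. The difficulty lies in the integration. The 3D integral runs over a non-compact Cartan subalgebra, the 4D one runs over a torus, and a periodic function cannot be integrated over the former. To our knowledge, the limit of the integrals has not been established. Taking the localisation formulae as given, we obtain the following results.

- **The index is a limit, with exponential accuracy.** Take any anomaly-free 4D $\mathcal N=1$ theory, chiral or not, with semisimple gauge group of rank $r$. We define 3D theories with cutoff $N$ whose explicitly normalised partition functions obey
$$
\mathcal I=\frac{1}{r!\,h^r}\sum_{j=0}^r(-1)^{r-j}\binom rj\widetilde Z_{N+jh}+O(e^{-cN}).
\tag{1.1}
$$
The integer $h$ depends only on the group, and equals $k$ for $SU(k)$. In particular $\widetilde Z_N/N^r\to\mathcal I$. All flavour fugacities are retained.

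- **The identification of nodes is a residue.** For $SU(k)$, the partition function at cutoff $N$ is a Higgsing residue of a circular quiver with $2N+1$ independent gauge nodes. The quiver carries massive adjoint fields that are absent in [1].

- **Surface defects are included.** The vortex loops of [1] converge to the 4D-2D indices with $(2,2)$ and $(4,4)$ defects. The proposal of [1] for single-column Wilson loops is replaced by a theorem for every simple group, level and integrable weight, subject to an anomaly condition.

- **Some of the formal results are not limits.** For $\mathcal N=2$ SQCD with $N_f<2k$, the sequence diverges. For $N_f>2k$, it converges to an integral with an extra theta function. Codimension-one defects acquire a sum over large gauge transformations.

Sec. 2 proves the limit theorem. Sec. 3 applies it to bulk theories and constructs the quivers. Secs. 4, 5 and 6 treat vortex loops, Wilson loops and codimension-one defects, and Sec. 7 concludes. The special functions are collected in App. A.

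## 2 Exact Deconstruction at Finite Cutoff

### 2.1 Building Blocks

Let $G$ be compact, semisimple and simply connected, with rank $r$, Cartan subalgebra $\mathfrak t$, roots $\Delta$ and Weyl group $W$. Its coroot and coweight lattices are $Q^\vee\subset P^\vee$. The measure on $\mathfrak t$ gives $Q^\vee$ unit covolume. We fix $b,R>0$ and set
$$
L=\frac1R,\quad \omega_1=ib,\quad \omega_2=\frac ib,\quad \omega_+=\frac{\omega_1+\omega_2}2,\quad p=e^{2\pi iR\omega_1},\quad q=e^{2\pi iR\omega_2}.
$$
Throughout, $C$ and $c$ denote positive constants independent of $N$ and of the integration variables.

Consider a 4D theory with chiral multiplets in representations $\mathcal R_I$. Each has a parameter $x_I$, equal to its R-charge times $\omega_+$ plus a real mass, with $0<\operatorname{Im}x_I<2|\omega_+|$. Choose positive integers $\lambda_I$. The 3D theory $\mathcal T_N$ has gauge group $G$ and the following chiral multiplets:

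- adjoints $\mathsf A_n$ with parameters $2\omega_++nL$, for $0<|n|\le N$;
- copies of $\mathcal R_I$ with parameters $x_I+nL$, for $|n|\le\lambda_IN$.

Its partition function is
$$
Z_N=\frac1{|W|}\int_{\mathfrak t}d\sigma\,
\frac{\prod_{0<|n|\le N}\prod_{\rho\in\rm adj}\Gamma_h(2\omega_++\rho(\sigma)+nL)}{\prod_{\alpha\in\Delta}\Gamma_h(\alpha(\sigma))}
\prod_I\prod_{|n|\le\lambda_IN}\prod_{\rho\in\mathcal R_I}\Gamma_h(x_I+\rho(\sigma)+nL).
\tag{2.1}
$$
Since $\Gamma_h(2\omega_++x)=1/\Gamma_h(-x)$, the choice $\lambda_I=1$ gives the expression that the rules of [1] produce before the infinite product is taken.

To treat bulk and defects together, write $\gamma(y)=\Gamma_h(\omega_++y)$ and $\gamma_e(y)=\Gamma_e(\sqrt{pq}\,e^{2\pi iRy})$. A *factor* is a finite product $f$ with no poles at real $s$. It has a *slope* $v_f$ and an *elliptic lift* $\Theta_f$:
$$
f(s)=\prod_j\gamma(y_j+s)^{\epsilon_j},\qquad v_f=\sum_j\epsilon_j\operatorname{Im}y_j,\qquad \Theta_f(s)=\prod_j\gamma_e(y_j+s)^{\epsilon_j},\qquad \epsilon_j=\pm1 .
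$$
The basic cases are as follows, with $z=e^{2\pi iRs}$ and $\xi_x=e^{2\pi iRx}$.

| Multiplet | $f(s)$ | $v_f$ | $\Theta_f$ |
|---|---|---|---|
| 3D chiral | $\Gamma_h(x+s)$ | $\operatorname{Im}(x-\omega_+)$ | $\Gamma_e(\xi_xz)$ |
| 3D vector, roots $\pm\alpha$ | $\gamma(s+\omega_+)/\gamma(s-\omega_+)=4\sinh(\pi bs)\sinh(\pi s/b)$ | $b+b^{-1}$ | $1/(\Gamma_e(z)\Gamma_e(z^{-1}))$ |
| 1D Fermi | $\Gamma_h(x+s+\omega_1)/\Gamma_h(x+s)=-2i\sinh\pi b(x+s)$ | $b$ | $\theta(\xi_xz;q)$ |

A 1D chiral multiplet contributes the inverse of the last line.

### 2.2 Truncated Towers

Define
$$
B(y)=\frac{y^2}2+\frac{b^2+b^{-2}}{24},\qquad
A_N(y)=\frac{Ry^3}{3}+\Big[\frac{R(b^2+b^{-2})}{12}+L\Big(N^2+N+\frac16\Big)\Big]y ,
$$
and put $A_N^f(s)=\sum_j\epsilon_jA_N(y_j+s)$. By (A.2), the functions $f_\pm(s)=f(s)\,e^{\pm i\pi\sum_j\epsilon_jB(y_j+s)}$ equal $1+O(e^{-c|s|})$ as $s\to\pm\infty$. Identity (A.3) gives the exact formula
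$$
\varphi^f_N(s):=e^{i\pi A^f_N(s)}\prod_{|n|\le N}f(s+nL)=\frac{\Theta_f(s)}{\prod_{n>N}f_+(s+nL)\,f_-(s-nL)} .
\tag{2.2}
$$
Thus $\varphi_N^f\to\Theta_f$ locally uniformly, and $\Theta_f$ is continuous and $L$-periodic on the real line. Integration requires uniform estimates. Write $x_+=\max(x,0)$ and
$$
g_\lambda(x)=(|x|-\lambda)_+^2,\qquad H_\lambda(x)=x^2-g_\lambda(x).
$$

**Lemma 1.** *For every factor $f$:*

(a) $|\varphi^f_N(s)|\le C\exp\big[-\pi Rv_f\,g_{NL}(s)+C(|s|-NL)_+\big]$ *for all real $s$.*

(b) $|\varphi^f_N(s)-\Theta_f(s)|\le Ce^{-c(NL-|s|)}$ *for $|s|\le NL$.*

(c) *If $v_f>0$, there is a function $\psi_f$, independent of $N$, with $\varphi_N^f(s)=\psi_f(s-NL)(1+O(e^{-cN}))$ for $s\ge0$. It obeys $|\psi_f(s)-\Theta_f(s)|\le Ce^{-c|s|}$ for $s\le0$, and $|\psi_f(s)|\le Ce^{-cs^2}$ for $s\ge0$.*

*Proof.* Put $u=\sum_j\epsilon_j\operatorname{Re}y_j\operatorname{Im}y_j$ and $M=(N+\frac12)L$. By (A.2) and the absence of real poles,
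$$
|f(s)|\le\exp\big[\pi v_f|s|+\pi u\operatorname{sgn}s+Ce^{-c|s|}\big].
$$
Let $\bar s$ be the point of $[-M,M]$ nearest to $s$. Uniformly in $s$ and $N$,
$$
\sum_{|n|\le N}|s+nL|=R\big(M^2+s^2-g_M(s)\big)+O(1),\qquad \sum_{|n|\le N}\operatorname{sgn}(s+nL)=2R\bar s+O(1).
$$
The first relation is the midpoint rule, which is exact except on the cell containing the kink. The sum of the exponentially small terms is $O(1)$. Finally,
$$
\operatorname{Im}A^f_N(s)=R\big(v_fM^2+v_fs^2+2us\big)+O(1).
$$
Hence $|\varphi_N^f(s)|\le C\exp[-\pi Rv_fg_M(s)-2\pi Ru(s-\bar s)]$, which implies (a).

Statement (b) follows from (2.2) when $NL-|s|$ exceeds a fixed constant, and from (a) otherwise.

For (c), set $\psi_f(s)=\Theta_f(s)/\prod_{n\ge1}f_-(s-nL)$. The first claim is then (2.2). It shows that $\psi_f(s)=\lim_N\varphi^f_N(s+NL)$, so $\psi_f$ inherits its bounds from (a) and (b). ∎

Now take $f(s)=\Gamma_h(2\omega_++s)$ in (2.2), divide by $f(s)$ and let $s\to0$. This evaluates the Cartan components of the fields $\mathsf A_n$:
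$$
\mathcal C_N:=\prod_{0<|n|\le N}\Gamma_h(2\omega_++nL)^r=R^r(p;p)^r(q;q)^r\,e^{-i\pi rA_N(\omega_+)}\big(1+O(e^{-cN})\big).
\tag{2.3}
$$

### 2.3 Walls on the Coulomb Branch

The partition functions we consider have the form
$$
Z_N=\frac{\mathcal C_N}{|W|}\sum_{\rm terms}\int_{\mathfrak t}d\sigma\prod_f\prod_{|n|\le\lambda_fN}f(\rho_f(\sigma)+nL),
\tag{2.4}
$$
with finitely many terms, weights $\rho_f$ and positive integers $\lambda_f$. There is one term in (2.1), and defects may produce several.

In each term, every pair of roots $\pm\alpha$ has one *inner* factor $f_\alpha$, with $\rho_f=\alpha$, $\lambda_f=1$ and positive slope. It contains the vector multiplet, and possibly other multiplets with the same weights and cutoff. The remaining factors are *outer*.

We call (2.4) *anomaly-free* if
$$
\mathcal E_N(\sigma)=rA_N(\omega_+)+\sum_fA^f_{\lambda_fN}(\rho_f(\sigma))
$$
is independent of $\sigma$ and is the same in every term. We set $\widetilde Z_N=e^{i\pi\mathcal E_N(0)}Z_N$.

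By Lemma 1, a tower of positive slope is periodic up to $|s|\approx NL$ and then decays, so its end acts as a wall. With $\|\xi\|=\max_\alpha|\alpha(\xi)|$, the inner walls enclose $\|\sigma\|\le NL$. This polytope has the volume of $N^r$ copies of the 4D holonomy torus $\mathfrak t/LQ^\vee$.

The outer towers must not spoil this picture. Define
$$
V(\xi)=\sum_fv_f\,g_{\lambda_f}(\rho_f(\xi)).
$$
We call the cutoffs *admissible* if, in every term:

1. $|\rho_f(\xi)|<\lambda_f$ for all outer $f$ and all $\|\xi\|\le1$;
2. for each $\delta>0$ there is $c_\delta>0$ such that $V(\xi)\ge c_\delta\|\xi\|$ whenever $\|\xi\|\ge1+\delta$.

**Lemma 2.** *Suppose that $\sum_fv_f\,\rho_f(\xi)^2\equiv0$, as holds in every anomaly-free theory. Assign $\lambda_f=\lambda_+$ to the outer factors with $v_f\ge0$, and $\lambda_f=\lambda_-$ to those with $v_f<0$. These cutoffs are admissible if $\lambda_+$ and then $\lambda_-/\lambda_+$ are large enough.*

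*Proof.* The hypothesis is the vanishing of the imaginary part of the quadratic term in $\mathcal E_N$. Choose $\beta$ with $|\rho_f(\xi)|\le\beta\|\xi\|$ for all $f$. Taking $\lambda_\pm>\beta$ gives condition 1.

For $\|\xi\|\le\lambda_-/\beta$, the negative terms in $V$ vanish. The inner factors then give $V\ge c(\|\xi\|-1)_+^2$.

For larger $\|\xi\|$, use the hypothesis to write $V=-\sum_fv_fH_{\lambda_f}(\rho_f(\xi))$, and note that
$$
\min(x^2,\lambda|x|)\le H_\lambda(x)\le2\lambda|x|.
$$
The factors of positive slope contribute at least $-C\lambda_+\|\xi\|$. The hypothesis also gives $\sum_{v_f<0}|v_f|\rho_f(\xi)^2\ge c\|\xi\|^2$. So some factor of negative slope has $|\rho_f(\xi)|\ge c\|\xi\|$, and it contributes at least $c\lambda_-\|\xi\|$. These constants do not depend on $\lambda_\pm$, and condition 2 follows. ∎

### 2.4 The Limit of the Integral

Let $\langle\cdot\rangle$ denote the average over $\mathfrak t/LQ^\vee$, which is the usual contour integral over unit circles. The 4D index associated with (2.4) is
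$$
\mathcal I=\frac{(p;p)^r(q;q)^r}{|W|}\sum_{\rm terms}\langle F\rangle,\qquad F(\sigma)=\prod_f\Theta_f(\rho_f(\sigma)).
\tag{2.5}
$$
Let $D=|P^\vee/Q^\vee|$, and let $\mathsf a_i$ be the coefficients of the simple roots in the highest roots of the simple factors of $G$. Put $h=D\operatorname{lcm}(\mathsf a_i)$. A quasi-polynomial of period $h$ is a function that is polynomial on each residue class modulo $h$.

**Theorem 1.** *Let (2.4) be anomaly-free, with admissible cutoffs. Its integrals converge absolutely for large $N$, and*
$$
\widetilde Z_N=P(N)+O(e^{-cN}),\qquad P(N)=\mathcal I\,N^r+O(N^{r-1}),
$$
*where $P$ is a quasi-polynomial of period $h$. Equivalently, (1.1) holds.*

*Proof.* Write $\nabla J_N=J_{N+h}-J_N$ and $\Phi_N(\sigma)=\prod_f\varphi^f_{\lambda_fN}(\rho_f(\sigma))$. We show that, for each term and each Weyl chamber,
$$
\nabla^r\int_{\rm chamber}\Phi_N\,d\sigma=r!\,h^r\,\frac{L^r\langle F\rangle}{|W|}+O(e^{-cN}).
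\tag{2.6}
$$
Summing over chambers and terms and using (2.3) then gives (1.1). Summing (1.1) $r$ times in each residue class gives the quasi-polynomial.

*Step 1: reduction to the inner walls.* Put $\sigma=NL\xi$. Lemma 1(a) gives
$$
|\Phi_N(\sigma)|\le C\exp\big[-\pi LN^2V(\xi)+CN\|\xi\|\big].
\tag{2.7}
$$
By condition 2, the region $\|\xi\|\ge1+\delta$ contributes $O(e^{-cN^2})$.

For small $\delta$, condition 1 and Lemma 1(b) let us replace each outer factor by its elliptic lift on $\|\xi\|\le1+\delta$, with error $O(e^{-cN})$. Call the product of these lifts $F_{\rm out}$. The inner factors are bounded, so $\Phi_N$ is bounded uniformly in $\sigma$ and $N$.

Take the positive roots to be those of the chamber. This is allowed because $f(-s)$ is a factor with the same slope as $f(s)$. By Lemma 1(c), the integral in (2.6) equals, up to $O(e^{-cN})$,
$$
J_N=\int_{\rm chamber}d\sigma\,F_{\rm out}(\sigma)\prod_{\alpha>0}\psi_\alpha(\alpha(\sigma)-NL).
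$$
Here $\psi_\alpha=\psi_{f_\alpha}$, and its Gaussian decay has allowed us to restore the region $\|\xi\|\ge1+\delta$.

*Step 2: reduction to counting.* Let $\alpha_i$ be the simple roots and $\varpi_i^\vee$ the fundamental coweights. Write
$$
\sigma=\sigma_0+DL\nu,\qquad \nu=\sum_i\nu_i\varpi_i^\vee,\quad \nu_i\in\mathbb Z_{\ge0},\qquad \sigma_0\in\mathcal B=\{0\le\alpha_i(\sigma_0)<DL\}.
$$
Since $DP^\vee\subset Q^\vee$, we have $F_{\rm out}(\sigma)=F_{\rm out}(\sigma_0)$. For $j\in\mathbb Z$, define
$$
d_\alpha(j)=\psi_\alpha(\alpha(\sigma_0)+jL)-\psi_\alpha(\alpha(\sigma_0)+(j+1)L).
$$
Lemma 1(c) gives $|d_\alpha(j)|\le Ce^{-c|j|}$ uniformly on $\mathcal B$, and $\sum_jd_\alpha(j)=\Theta_{f_\alpha}(\alpha(\sigma_0))$. Expanding each $\psi_\alpha$ as a telescoping sum, we find
$$
J_N=\int_{\mathcal B}d\sigma_0\,F_{\rm out}(\sigma_0)\sum_{m=(m_\alpha)}\#_m(N)\prod_{\alpha>0}d_\alpha(m_\alpha).
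\tag{2.8}
$$
Here $\#_m(N)$ counts the $\nu$ with $D\alpha(\nu)\le N+m_\alpha$ for all $\alpha>0$. It is at most $(N+|m|+1)^r$, where $|m|=\max_\alpha|m_\alpha|$, so the sum converges absolutely.

*Step 3: the count.* This is an elementary case of Ehrhart theory [10]. The count factorises over the simple factors of $G$. Consider one of them, with highest root $\alpha_{\max}=\sum_i\mathsf a_i\alpha_i$, and put $K=2|m|$.

Split the points $\nu$ according to the set $S=\{i:\nu_i\ge K\}$ and the values of the other coordinates. Suppose the coefficient of $\alpha_i$ in $\alpha$ is less than $\mathsf a_i$ for some $i\in S$. Then $\alpha(\nu)\le\alpha_{\max}(\nu)-K$, so the constraint from $\alpha$ follows from that of $\alpha_{\max}$. The remaining constraints all involve the same linear form. They combine into
$$
D\sum_{i\in S}\mathsf a_i(\nu_i-K)\le N-t,\qquad |t|\le C(1+|m|).
$$
The number of solutions is the coefficient of $x^{N-t}$ in $(1-x)^{-1}\prod_{i\in S}(1-x^{D\mathsf a_i})^{-1}$. By partial fractions, for $N\ge t$ it is a quasi-polynomial of period $h$, with leading term $N^{|S|}/(|S|!\prod_{i\in S}D\mathsf a_i)$.

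Only the part where $S$ contains every index has top degree. We use $|W|=D\prod_sr_s!\prod_i\mathsf a_i$, where $r_s$ are the ranks of the simple factors [11]. This gives
$$
\nabla^r\#_m(N)=\frac{r!\,h^r}{D^{r-1}|W|}\qquad\text{for }N\ge C(1+|m|).
$$
The other values of $m$ have $|m|\ge cN$, so they contribute $O(e^{-cN})$ to $\nabla^r$ of (2.8). Summing over $m$ turns $F_{\rm out}$ into $F$. Finally, $\int_{\mathcal B}F=D^{r-1}L^r\langle F\rangle$, which proves (2.6). ∎

## 3 4D Indices from $S^3$ Partition Functions

### 3.1 Deconstruction of $\mathcal N=1$ Theories

For (2.1), the terms of $\mathcal E_N$ linear in $\sigma$ vanish because $G$ is semisimple. The cubic and quadratic terms vanish precisely when
$$
\sum_I\operatorname{Tr}_{\mathcal R_I}\sigma^3=0,\qquad
\omega_+\operatorname{Tr}_{\rm adj}\sigma^2+\sum_I(x_I-\omega_+)\operatorname{Tr}_{\mathcal R_I}\sigma^2=0 .
\tag{3.1}
$$
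These are the 4D conditions for cancellation of the gauge anomaly and of the mixed R and flavour anomalies. Lemma 2 and Theorem 1 therefore apply to every anomaly-free theory, and (2.5) is its standard index [3].

The conditions are also necessary for the integrand to descend to the torus. In general, the normalised integrand tends to $e^{-i\pi(\mathcal E_N(\sigma)-\mathcal E_N(0))}F(\sigma)$, whose exponent is independent of $N$. The exponential of a polynomial can be periodic only if the polynomial is at most linear.

To make the normalisation explicit, let $j$ run over the components of the 4D multiplets. Set $(y_j,N_j)=(\omega_+,N)$ for vectors and $(x_I-\omega_+,\lambda_IN)$ for chirals. Then
$$
Z_N=N^r\,e^{-i\pi L\sum_j(N_j^2+N_j+\frac16)y_j}\;e^{-2\pi RE}\,\big(\mathcal I+O(N^{-1})\big),\qquad
E=\frac i6\sum_j\Big(y_j^3+\frac{b^2+b^{-2}}4\,y_j\Big).
$$
The first exponential is the divergent factor that zeta-function regularisation sets to one. The quantity $E$ is the supersymmetric Casimir energy [12]. For instance, at $b=1$ and zero real masses it equals $\frac16\operatorname{Tr}\mathsf R^3-\frac1{12}\operatorname{Tr}\mathsf R$, where $\mathsf R$ is the R-charge of the fermions.

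### 3.2 Circular Quivers

The sphere has no moduli space of vacua, but Higgsing is still visible as a pole of the partition function [13], where integration kernels degenerate to delta functions [14]. We use this to derive the identification of nodes for $G=SU(k)$. Write $\sigma_{aa'}=\sigma_a-\sigma_{a'}$.

Take a circular quiver with $SU(k)$ nodes $n=-N,\dots,N$. Node $n$ is joined to the next by a bifundamental chiral with parameter $i\eta_n$, where $\eta_n>0$ is small. Node $n\ne0$ carries $\mathsf A_n$, and node $0$ carries an adjoint with parameter $2\omega_+-i\eta_N$. The other chirals of $\mathcal T_N$ are distributed so that, at every node,
$$
|\omega_+|\sum_{a\ne a'}|\sigma_{aa'}|+\sum_{\text{modes at the node}}\operatorname{Im}(x_I-\omega_+)\sum_{\rho\in\mathcal R_I}|\rho(\sigma)|<0\qquad(\sigma\ne0).
\tag{3.2}
$$
For the cutoffs of Lemma 2 with $\lambda_-/\lambda_+$ large, an approximately even distribution achieves this, because the weights of negative slope span $\mathfrak t^*$. The partition function is
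$$
Z^{\rm quiver}_N=\int\prod_nd\sigma^{(n)}\,\mathcal M(\sigma^{(n)})\,Y_n(\sigma^{(n)})\,K_{\eta_n}(\sigma^{(n)},\sigma^{(n+1)}),
$$
where $Y_n$ collects the chirals at node $n$, and
$$
\mathcal M(\sigma)=\frac1{k!}\prod_{a\ne a'}\Gamma_h(\sigma_{aa'})^{-1},\qquad K_\eta(\sigma,\sigma')=\prod_{a,a'}\Gamma_h(i\eta+\sigma_a-\sigma'_{a'}).
$$

**Theorem 2.** *Under (3.2), the quiver integral converges absolutely for small $\eta_n$, and*
$$
Z_N=\lim_{\eta_{N-1}\to0}\cdots\lim_{\eta_{-N}\to0}\frac{Z_N^{\rm quiver}}{\Gamma_h(i\eta_N)\prod_{n<N}\Gamma_h(ik\eta_n)} .
$$

*Proof.* Let $\mathsf c(s)$ and $\mathsf c'(s)$ count the entries of $\sigma$ and $\sigma'$ below $s$. Then
$$
2\sum_{a,a'}|\sigma_a-\sigma'_{a'}|-\sum_{a,a'}|\sigma_{aa'}|-\sum_{a,a'}|\sigma'_{aa'}|=2\int(\mathsf c-\mathsf c')^2ds\ge0 .
$$
By (A.2), the links therefore cancel the exponential growth of the measures $\mathcal M$, up to a rate $O(\max_n\eta_n)$. The functions $Y_n$ decay exponentially by (3.2), so the integral converges. The same bounds hold in a thin complex strip.

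Now single out one link. Write $\Gamma_h(x)=\frac{i}{2\pi x}\hat\gamma(x)$, where $\hat\gamma$ is analytic near the real axis and $\hat\gamma(0)=1$. The Cauchy determinant gives
$$
\prod_{a,a'}\frac1{i\eta+\sigma_a-\sigma'_{a'}}=\frac{\det\big[(i\eta+\sigma_a-\sigma'_{a'})^{-1}\big]}{\prod_{a<a'}\sigma_{aa'}\sigma'_{a'a}} .
$$
The denominator is cancelled by zeros of the two measures. By Weyl symmetry, the determinant can be replaced by $k!$ times its diagonal term. With $t=\sigma-\sigma'$, and all other integrations performed,
$$
Z_N^{\rm quiver}=\int d^kt\;\delta\Big(\sum_at_a\Big)\,\Psi_\eta(t)\prod_a\frac{i}{2\pi(t_a+i\eta)} .
$$
By the bounds in the strip, $\Psi_\eta$ is a Schwartz function that depends continuously on $\eta\ge0$. At $t=\eta=0$, the regular factors of the link combine into $1/\mathcal M(\sigma)$. Hence $\Psi_0(0)$ is the partition function of the quiver with the link removed and its two nodes merged.

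Insert $\frac i{2\pi(t_a+i\eta)}=\int_0^\infty e^{2\pi is_a(t_a+i\eta)}ds_a$. The Fourier transform $\widehat\Psi_\eta(s)$ is invariant under a common shift of all $s_a$. Integrating over that shift gives
$$
Z^{\rm quiver}_N=\frac1{2\pi k\eta}\int_{s_k=0}d^{k-1}s\;e^{-2\pi\eta\sum_a(s_a-\min s)}\,\widehat\Psi_\eta(s)=\frac{\Psi_0(0)+o(1)}{2\pi k\eta}.
$$
Since $\Gamma_h(ik\eta)\sim1/(2\pi k\eta)$, each limit merges two nodes. Condition (3.2) is preserved under merging, so we can iterate.

At the end, the closing link is an adjoint plus a singlet, both with parameter $i\eta_N$. The adjoint cancels the one from node $0$, and the singlet gives $\Gamma_h(i\eta_N)$. What remains is (2.1). ∎

Theorems 1 and 2 express the index of every anomaly-free $SU(k)$ theory as a limit of partition functions of finite circular quivers. The proof also shows why the fields $\mathsf A_n$ are needed. The vector multiplets made massive by Higgsing cancel against the links, so they cannot supply the KK tower themselves.

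### 3.3 Deconstruction of $\mathcal N=2$ SQCD

Consider $SU(k)$ with an adjoint $\Phi$ and $N_f$ flavours, where $x_j+\tilde x_j+x_\Phi=2\omega_+$. We use the equal cutoffs $\lambda_I=1$ of [1], whose parameters are $x_\Phi=\omega_+$ and $x_j,\tilde x_j=\frac12\omega_+\mp\mu_j$. Put $v=\operatorname{Im}x_\Phi$ and include $\Phi$ in the inner factors. Then
$$
V(\xi)=v\Big[\sum_{a,a'}g_1(\xi_{aa'})-N_f\sum_ag_1(\xi_a)\Big],\qquad
\mathcal G(\sigma):=e^{-i\pi(\mathcal E_N(\sigma)-\mathcal E_N(0))}=e^{i\pi Rx_\Phi(N_f-2k)\sum_a\sigma_a^2}.
$$
We need the inequality
$$
\sum_{a,a'}H_\lambda(\xi_{aa'})\le2k\sum_aH_\lambda(\xi_a)-4\lambda\sum_a(|\xi_a|-\lambda)_+ .
\tag{3.3}
$$
To prove it, note that $H_\lambda(x)=\min_u[(x-u)^2+2\lambda|u|]$. Write $\xi_a=X_a+U_a$, with $X_a$ the nearest point of $[-\lambda,\lambda]$, so that $H_\lambda(\xi_a)=X_a^2+2\lambda|U_a|$. The left side of (3.3) is at most
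$$
\sum_{a,a'}\big[(X_a-X_{a'})^2+2\lambda|U_a-U_{a'}|\big]\le2k\sum_aX_a^2+4\lambda(k-1)\sum_a|U_a|,
$$
and this last expression is the right side. There are now three cases.

**The case $N_f=2k$.** Here $\mathcal G=1$. On $\|\xi\|\le1$ we have $|\xi_a|\le1-1/k$, so condition 1 holds. If all $|\xi_a|\le1$, then $V=v\sum g_1(\xi_{aa'})$. In general, (3.3) gives $V\ge4v\sum_a(|\xi_a|-1)_+$. Thus $V$ is positive for $\|\xi\|>1$ and grows linearly, which is condition 2.

Theorem 1 therefore holds with equal cutoffs and gives the full $\mathcal N=2$ index. So does Theorem 2: if the $n$-th modes are placed at node $n$, the left side of (3.2) is at most $-2v\sum_a|\sigma_a|$.

**The case $N_f>2k$.** Lemma 1(a) and (3.3) give
$$
|\mathcal G\Phi_N|\le C\exp\Big[-\pi Rv(N_f-2k)\sum_aH_{NL}(\sigma_a)+C\|\sigma\|\Big].
$$
The region $\|\sigma\|\ge NL/2$ is therefore negligible, and Lemma 1(b) applies elsewhere. Folding $\mathfrak t$ onto the torus, we obtain
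$$
\widetilde Z_N=\frac{(p;p)^r(q;q)^r}{k!}\Big\langle F(\sigma)\sum_{\nu\in Q^\vee}\mathcal G(\sigma+L\nu)\Big\rangle+O(e^{-cN}).
\tag{3.4}
$$
The sum is a non-constant theta function, which the formal rules miss.

**The case $N_f<2k$.** For the parameters of [1], the integrand is non-negative and $\mathcal G$ is a growing Gaussian. A single period cell at $\|\sigma\|\approx NL/2$ then gives $\widetilde Z_N\ge e^{cN^2}$ for large $N$. For pure super-Yang–Mills (SYM), the integrand is a product of $\sinh$ functions and $Z_N=\infty$ for every $N$. The formal expression for this theory is therefore not the limit of its truncations.

## 4 4D Surface Defects from 3D Vortex Loops

The two vortex loops of [1] are based on a $U(\mathsf n)$ quantum mechanics with four supercharges. It has an adjoint chiral of mass $\kappa$, and $k$ fundamental chirals coupled to the bulk $SU(k)$. It also has $k$ antifundamentals, coupled to parameters $\mu_1,\dots,\mu_k$. These are flavour masses in conformal SQCD, while $\mu_a=\sigma_a$ in $\mathcal N=4$ SYM. The fundamentals and antifundamentals have an additional mass $l$.

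With R-symmetry parameter $t$, define
$$
\Delta_h(w)=\frac{\sinh\pi b(w+t)}{\sinh\pi bw},\qquad \Delta_e(w)=\frac{\theta(e^{2\pi iR(w+t)};q)}{\theta(e^{2\pi iRw};q)} .
$$
The Jeffrey–Kirwan poles lie at $\sigma_a-l-j\kappa$, with $0\le j<\mathsf n_a$ and $\sum_a\mathsf n_a=\mathsf n$ [15, 16, 17]. Their residues give
$$
Z_{\rm 1D}=\sum_{\{\mathsf n_a\}}\prod_{w\in T}\Delta_h(w),\qquad
T=\{\sigma_{aa'}+(\mathsf n_{a'}-j)\kappa\}\sqcup\{\mu_{a'}-\sigma_a+2l+j\kappa\},
\tag{4.1}
$$
where $a,a'=1,\dots,k$ and $0\le j<\mathsf n_a$. The elliptic genus of the corresponding surface defect is the same sum with $\Delta_e$ in place of $\Delta_h$.

We truncate the defect in its Higgs-branch description. The tangent directions and the antifundamental multiplets each receive a tower of massive modes. The fixed points are unchanged, and every $\Delta_h(w)$ becomes $\prod_n\Delta_h(w+nL)$. The first set of weights has cutoff $N$. The second has cutoff $N$ in SQCD and $\lambda_+N$ in $\mathcal N=4$ SYM. We assume generic masses, in the sense that no non-zero shift in (4.1) places a pole on the contour.

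Three facts must be checked.

*Poles.* A weight $\sigma_{aa'}$ with zero shift occurs exactly once for each pair with $\mathsf n_a>\mathsf n_{a'}$. We include it in the inner factor, where its pole cancels against a zero of the vector multiplet.

*Slopes.* The function $\Delta_h$ has slope zero. It leaves $V$ and the inner slopes unchanged, so the cutoffs remain admissible.

*Anomalies.* The contribution of $\Delta_h(w)$ to $\mathcal E_N$ is a second difference of $A_N$. It equals $Rt\omega_1(2w+t-\omega_2)$. Each $T$ has $2\mathsf nk$ elements, and
$$
\sum_{w\in T}w=\mathsf n^2\kappa+2\mathsf nkl+\mathsf n\sum_a\mu_a .
$$
The terms $k\sum_a\mathsf n_a\sigma_a$ and $\frac12k\kappa\sum_a\mathsf n_a(\mathsf n_a-1)$ have cancelled between the two sets. The sum is independent of $\sigma$ and of the fixed point, so the system is anomaly-free.

Theorem 1 now applies. The integrated 3D-1D partition functions determine, through (1.1), the 4D-2D indices of [15] with the Ramond-sector elliptic genus. The Jeffrey–Kirwan integrals are included in this statement.

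The theorem equally covers $(0,2)$ defects in $\mathcal N=1$ theories, on either circle of $S^3_b$, whenever the coupled partition function has the form (2.4) and is anomaly-free.

## 5 4D Surface Defects from 3D Wilson Loops

Affine characters were proposed as the 4D lift of Wilson loops in [18], and the single-column proposal of [1] leads to level-one lattice sums. We now obtain such insertions as limits of ordinary 3D Wilson loops.

Let $G$ be simple, with norm $|\cdot|$ chosen so that long roots have squared length $2$. Let $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$ be the integrable module of level $\ell$ whose lowest grade is the representation of $G$ with highest weight $\Lambda$. Every $\Lambda$ occurs for large enough $\ell$. Its normalised character is
$$
\chi_\Lambda(\tau,u)=\sum_ne^{2\pi i\tau(m_\Lambda+n)}\operatorname{Tr}_{\mathcal H_n}e^{2\pi iu},
$$
where $m_\Lambda$ is the modular anomaly. We use two standard facts [19, Prop. 11.4 and Thm. 13.8]. The weights $\rho$ of $\mathcal H_n$ obey $|\rho|^2\le|\Lambda|^2+2\ell n$. Moreover,
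$$
\chi_\Lambda(-1/\tau,u/\tau)=e^{i\pi\ell(u,u)/\tau}\sum_{\Lambda'}S_{\Lambda\Lambda'}\,\chi_{\Lambda'}(\tau,u),
\tag{5.1}
$$
where $S$ is the unitary Kac–Peterson matrix at level $\ell$.

For a fixed integer $K$, insert into (2.1) the Wilson loop
$$
\mathcal W_N(\sigma)=\sum_{n=0}^{KN^2}\tilde q^{\,m_\Lambda+n}\operatorname{Tr}_{\mathcal H_n}e^{2\pi b\sigma},\qquad\tilde q=e^{-2\pi bL}.
$$
This is a loop in a finite-dimensional representation of $G$, graded by KK momentum.

**Theorem 3.** *Suppose that the cubic gauge anomaly vanishes and that*
$$
\omega_+\operatorname{Tr}_{\rm adj}\sigma^2+\sum_I(x_I-\omega_+)\operatorname{Tr}_{\mathcal R_I}\sigma^2+\ell\,\omega_1|\sigma|^2=0 .
\tag{5.2}
$$
*For large enough $K$, $\lambda_+$ and then $\lambda_-$, the conclusion of Theorem 1 holds with $F$ multiplied by*
$$
X_\Lambda(\sigma)=\sum_{\Lambda'}S_{\Lambda\Lambda'}\,\chi_{\Lambda'}(iR/b,\,R\sigma).
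\tag{5.3}
$$

*Proof.* By (5.2), the normalised integrand is $\Phi_N\varphi_W$, where $\varphi_W=e^{-\pi\ell bR|\sigma|^2}\mathcal W_N$. At $\tau=iR/b$ and $u=R\sigma$, relation (5.1) says that the untruncated sum equals $e^{\pi\ell bR|\sigma|^2}X_\Lambda$. All its terms are positive, and $X_\Lambda$ is continuous and $LQ^\vee$-periodic. Hence $0\le\varphi_W\le X_\Lambda\le C$.

For $n>KN^2$, we have $\tilde q^{\,n}\le\tilde q^{\,KN^2/2}\tilde q^{\,n/2}$. Applying (5.1) with $2R$ in place of $R$ gives
$$
0\le X_\Lambda-\varphi_W\le C\exp\big[-\pi bLKN^2+\pi\ell bR|\sigma|^2\big].
$$
For large $K$, this is $O(e^{-cN^2})$ on $\|\sigma\|\le2NL$.

The bound on the weights gives $\mathcal W_N\le Ce^{CN|\sigma|}$. Together with $\varphi_W\le C$, this implies
$$
\varphi_W(NL\xi)\le Ce^{-\pi LN^2V_W(\xi)},\qquad V_W(\xi)=\big(\ell b|\xi|^2-C|\xi|\big)_+ .
$$
So $V_W$ is non-negative and differs from $\ell b|\xi|^2$ by $O(|\xi|)$. The imaginary part of (5.2) reads $\sum_fv_f\rho_f(\xi)^2+\ell b|\xi|^2=0$. The proof of Lemma 2 therefore applies to $V+V_W$. In Step 1 of Theorem 1, $\varphi_W$ then acts as one more outer factor, with lift $X_\Lambda$. Steps 2 and 3 are unchanged. ∎

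The characters in (5.3) have nome $q$ and are single-valued on the holonomy torus. Since $S$ is invertible, the insertion of any individual level-$\ell$ character is a linear combination of these limits.

For $SU(k)$ at level one, the $k$ integrable weights are the single-column tableaux, including the empty one. This accounts for the periodicity in the column length observed in [1]. In this case $S_{jj'}=k^{-1/2}e^{2\pi ijj'/k}$, so a single Wilson loop lifts to a discrete Fourier transform of the characters.

Condition (5.2) says that the bulk cancels the gauge anomaly of the chiral defect. For $SU(k)$ $\mathcal N=2$ SQCD, it becomes
$$
(N_f-2k)\,x_\Phi=\ell\,\omega_1 .
$$
With enough flavours, it fixes the fugacity of $\Phi$. It has no solution in the conformal theory, where a further source of anomaly cancellation would be needed.

## 6 Deconstruction of Codimension-one Defects

A codimension-one defect in [1] is an $S^3_b$ partition function $Z_{\rm def}(\sigma)$, inserted without a KK tower. Assume that it is continuous and that $|Z_{\rm def}(\sigma)|\le Ce^{-c\|\sigma\|}$. An adjoint chiral with R-charge between $0$ and $1$ is an example.

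Let the bulk theory satisfy the hypotheses of Theorem 1. By Step 1 of its proof, $\Phi_N$ is uniformly bounded. By Lemma 1(b), it equals $F+O(e^{-cN})$ on $\|\sigma\|\le NL/2$. Therefore $\int\Phi_NZ_{\rm def}=\int FZ_{\rm def}+O(e^{-cN})$, and folding onto the torus gives
$$
\widetilde Z_N=\frac{(p;p)^r(q;q)^r}{|W|}\Big\langle F(\sigma)\sum_{\nu\in Q^\vee}Z_{\rm def}(\sigma+L\nu)\Big\rangle+O(e^{-cN}).
\tag{6.1}
$$
There is no factor of $N^r$, because the defect confines $\sigma$. The expressions in [1] contain one term of this sum, and so depend on a choice of branch for the logarithms of the fugacities. The sum over large gauge transformations removes this ambiguity.

## 7 Conclusions and Outlook

We have shown that exact deconstruction is a limit of convergent three-dimensional partition functions. The end of the vector-multiplet tower confines the Coulomb branch to about $N^r$ copies of the holonomy torus. The effect of the walls is a quasi-polynomial of lower degree, which finite differences remove. Anomaly cancellation makes the copies identical, and where it fails the formal rules can give the wrong answer.

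Several questions remain open.

- We have not treated abelian gauge factors, which have no roots and hence no inner walls. This is why the $U(k)$ groups of [1] were replaced by $SU(k)$.
- The quiver realisation was proved for bulk $SU(k)$ theories. Defects were coupled after Higgsing, to the diagonal group.
- Vortex loops were truncated in their Higgs-branch description. Truncating the 1D gauge theory instead introduces further Jeffrey–Kirwan poles, which we have not analysed.
- The lower coefficients of $P(N)$ depend on the walls. It would be interesting to know whether they have a four-dimensional meaning.

## Appendix A: Special Functions and Identities

We use
$$
\Gamma_e(z)=\prod_{j,j'\ge0}\frac{1-z^{-1}p^{j+1}q^{j'+1}}{1-zp^jq^{j'}},\qquad \theta(z;q)=\frac{\Gamma_e(pz)}{\Gamma_e(z)}=(z;q)(q/z;q),
$$
where $(z;q)=\prod_{j\ge0}(1-zq^j)$. The following facts are from Ruijsenaars [20, Sec. III]. For $|\operatorname{Im}y|<|\omega_+|$, we have $\gamma=e^{i\mathsf g}$ and $\gamma_e=e^{i\mathsf g_e}$, with
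$$
\mathsf g(y)=\int_0^\infty\frac{dt}t\Big(\frac{\sin2yt}{2\sinh(bt)\sinh(t/b)}-\frac yt\Big),\qquad
\mathsf g_e(y)=\sum_{m\ge1}\frac{\sin2\pi mRy}{2m\sinh(\pi mRb)\sinh(\pi mR/b)} .
\tag{A.1}
$$
The function $\gamma$ continues meromorphically and obeys
$$
\gamma(y)\gamma(-y)=1,\qquad \gamma(y+\tfrac12\omega_1)=2\cosh(\pi by)\,\gamma(y-\tfrac12\omega_1),
$$
together with the same relation for $b\to1/b$. Near $x=0$, $\Gamma_h(x)\sim i/(2\pi x)$. For bounded $\operatorname{Im}y$,
$$
\mathsf g(y)=\mp\pi B(y)+O(e^{-c|\operatorname{Re}y|}),\qquad\operatorname{Re}y\to\pm\infty .
\tag{A.2}
$$

With $\gamma_\pm=\gamma\,e^{\pm i\pi B}$, the product identity is
$$
\gamma(y)\prod_{n\ge1}\gamma_+(y+nL)\,\gamma_-(y-nL)=e^{-i\pi A_0(y)}\,\gamma_e(y).
\tag{A.3}
$$
This is a form of the known modular property of the elliptic Gamma function [8, 9]. Its prefactor is the exponential of a cubic polynomial, rather than the monomial quoted in [1]. Since our results depend on this prefactor, we derive it.

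Write the left side as $e^{iU(y)}$, using (A.1). The function $U$ is odd and analytic in the strip. Because $B$ is quadratic, $U'''(y)=\sum_{n\in\mathbb Z}\mathsf g'''(y+nL)$, where
$$
\mathsf g'''(y)=-\int_{-\infty}^\infty\frac{2t^2e^{2iyt}\,dt}{\sinh(bt)\sinh(t/b)} .
$$
Poisson summation gives $U'''=\mathsf g_e'''-2\pi R$. Hence $U=\mathsf g_e-\pi Ry^3/3+c_1y$ for some constant $c_1$.

Shifting the product by one step gives $U(y+L)-U(y)=-\pi[B(y)+B(y+L)]$. At $y=-L/2$, this fixes
$$
c_1=-\pi\Big[\frac L6+\frac{R(b^2+b^{-2})}{12}\Big].
$$
This proves (A.3) in the strip, and everywhere by analytic continuation. Eq. (2.2) follows from it and from $\sum_{n=1}^N[B(y+nL)-B(y-nL)]=N(N+1)Ly$.
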